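\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\Lp}{\Lambda_{p}}
\newcommand{\Lpinv}{\Gamma_p^L}
\newcommand{\lb}{[\![\,}
\newcommand{\rb}{\,]\!]}
\newcommand{\leg}[1]{\bigl(\tfrac{#1}{p}\bigr)}

\begin{document}

\title[Labels of ternary lattices]{Labels of ternary lattices under Watson transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E12, 11E20, 11E41}
\keywords{Class numbers, ternary quadratic forms, Watson transformations}

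\begin{abstract}
The label of a positive definite ternary lattice records the order of its isometry group and the norms of its roots. Chan and Oh proved that the labels in a fibre of the Watson transformation at an odd prime $p$ can be computed from the label of the image and from $p$-adic data. We give a short proof of this theorem, which ends in closed formulae. The fibre is a set of points in a projective plane over $\mathbb F_p$, and averaging lifts the points fixed by rotations to axes of rotation over $\q$, apart from at most four points when $p=3$.
\end{abstract}

\maketitle

\section{Introduction}

Formulae for the class number of a positive definite ternary quadratic form have mostly come from type numbers of quaternion orders. See Pizer \cite{pi} and K\"orner \cite{ko}, and the recent work of Luo, Wang and Zhou \cite{lwz} on a large family of genera. Chan and Oh \cite{co} found another method, based on the transformations of Watson \cite{wa}. The class number alone carries too little information to be followed along these transformations, so they attach to each class a finer invariant, its label. Their main theorem \cite[Theorem 7.7]{co} says that, at an odd prime, the labels of the classes lying over a lattice can be computed from the label of that lattice and local data. The step can therefore be iterated.

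The proof in \cite{co}, the only one we know of, uses the Minkowski--Siegel mass formula, normal forms for lattices with an isometry of order $3$ or $4$, and fixed point counts in eight local cases. It then solves linear equations separately for each possible isometry group, and an appendix deals with one further case at the prime $3$. The proof given here replaces all of this by two observations. First, after a duality, the fibre is a set of points in a projective plane modulo $p$. Second, a point whose stabilizer has order prime to $p$ lifts, by averaging, to a rational line with the same stabilizer. The lattices with large isometry groups are then read off from the axes of a prism or a cube, and a double count gives the rest. The prime $3$ costs one lemma. No result of \cite{co} is assumed.

Several ingredients are borrowed. The description of classes as orbits, the notion of a special symmetry, and the idea of splitting off a root and counting over $\mathbb F_p$ are in \cite{co}. The duality is Lehman's correspondence $\phi_p$ \cite[Theorem 4]{le}. Ju, Lee and Oh \cite[Section 2]{jlo} index sublattices by points of a projective plane, and describe certain fibres as sets of sublattices of index $p$, in order to study representation numbers. Lemma \ref{groups} is the classical list of the seven lattice systems of crystallography, and the averaging is the one familiar from Maschke's theorem.

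We use the language of \cite{om}. A lattice is a $\z$-lattice on a positive definite ternary space $(V,Q)$ over $\q$, with bilinear form $B$ satisfying $B(x,x)=Q(x)$. It is \emph{primitive} if its scale is $\z$. The \emph{norm} of a vector $x$ is $Q(x)$. A \emph{root} of a lattice $K$ is a primitive vector $x\in K$ whose symmetry $\tau_x$ lies in $O(K)$. Roots are always counted up to sign. If their norms are $a_1,\dots,a_m$, in any order, then the \emph{label} of $K$ is
$$\lb |O(K)|;\ a_1,\dots,a_m\rb.$$
The label of a set of lattices is the multi-set of the labels of the isometry classes which it meets.

Throughout, $p$ is an odd prime, and $a\sim b$ means $a/b\in(\z_p^\times)^2$. We use the following standard facts on $\z_p$-lattices $K$ \cite[\S82 and \S92]{om}. An anisotropic vector $x\in K$ spans an orthogonal summand if and only if $B(x,K)\subseteq Q(x)\z_p$; we then say that $x$ \emph{splits} $K$. Every $K$ has an orthogonal basis, and is classified by the scales, ranks and discriminants of its Jordan components. In particular, orthogonal summands can be cancelled.

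Sections \ref{watson} and \ref{fibre} describe the fibre, and Section \ref{isometry} lists the axes. The main theorem is proved in Section \ref{labels}. In Section \ref{classnumbers} we deduce the class number formulae of \cite[Theorem 6.2]{co}. We do not revisit the labels of stable lattices \cite[Section 8]{co}, from which the iteration starts.

\section{Watson transformations and duality}\label{watson}

Fix a primitive lattice $L$ on $V$ with $\ord_p(dL)\ge2$, as in \cite{co}, and write
$$L_p\cong\langle\epsilon_1,p^\alpha\epsilon_2,p^\beta\epsilon_3\rangle,\qquad 0\le\alpha\le\beta,\quad \epsilon_i\in\z_p^\times.$$
Since $p$ is odd, the Watson sublattice of $M\in\gen(L)$ is
$$\Lp(M)=\{x\in M: B(x,M)\subseteq p\z\}.$$
Thus $\Lp$ multiplies the unimodular Jordan component of $M_p$ by $p$ and changes nothing else. Put
$$N=\Lp(L),\qquad g=|O(N)|,\qquad \Gamma=\Lpinv(N)=\{M\in\gen(L):\Lp(M)=N\}.$$
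As $\Lp$ commutes with $O(V)$, the group $O(N)$ acts on $\Gamma$ and contains every isometry between members of $\Gamma$. So the classes in $\Gamma$ are the orbits, the stabilizer of $M$ is $O(M)$, and the class of $M$ has $g/|O(M)|$ members in $\Gamma$.

If $x$ is a root of a lattice $K$, then $2B(x,K)\subseteq Q(x)\z$. Hence \emph{every root of $K$ splits $K_p$}.

\begin{lem}\label{dual}
Suppose that $\alpha=0$. For a lattice $K$ on $V$, let $K^*$ be obtained by replacing $K_p$ with its dual, keeping $K_q$ for $q\ne p$, and then scaling the quadratic form by $p^\beta$.
\begin{enumerate}
\item[(a)] $O(K^*)=O(K)$, and the labels of $K$ and $K^*$ are obtained from each other by applying the involution $a\mapsto p^{\beta-2\ord_p(a)}a$ to the norms.
\item[(b)] $L^*$ is primitive, $L^*_p\cong\langle\epsilon_3,p^\beta\epsilon_1,p^\beta\epsilon_2\rangle$, and $M\mapsto M^*$ is an $O(N)$-equivariant bijection from $\Lpinv(N)$ onto $\Gamma_p^{L^*}(pN^*)$.
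\end{enumerate}
\end{lem}
\begin{proof}
The map $K\mapsto K^*$ is bijective and commutes with global and local isometries. A root $x$ of norm $a$ splits $K_p$, so the corresponding root of $K^*$ is $p^{-\ord_p(a)}x$. This proves (a).

For $M\in\gen(L)$, write $M_p=U\perp\z_pv$ with $U\cong\langle\epsilon_1,\epsilon_2\rangle$ and $Q(v)=p^\beta\epsilon_3$. Then $M^*_p=U\perp\z_pp^{-\beta}v$, which after scaling has the stated form, the second summand being unimodular. Hence
$$\Lp(M^*)_p=U\perp\z_pp^{1-\beta}v=p\,\Lp(M)^*_p.$$
So $\Lp(M^*)=p\,\Lp(M)^*$, and (b) follows.
\end{proof}

By Lemma \ref{dual}, the problem for $(L,N)$ with $\alpha=0$ translates explicitly into the problem for $(L^*,pN^*)$. \emph{From now on we assume that $\alpha\ge1$, unless stated otherwise.} With $\epsilon=\epsilon_1$ and $J=\langle p^\alpha\epsilon_2,p^\beta\epsilon_3\rangle$, we have
$$L_p\cong\langle\epsilon\rangle\perp J,\qquad N_p\cong\langle p^2\epsilon\rangle\perp J,\qquad B(N,N)\subseteq p\z.$$

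\section{The set $\Lpinv(N)$}\label{fibre}

\begin{defn}
Let $K$ be a $\z_p$-lattice with $B(K,K)\subseteq p\z_p$. A vector $z\in K$ is \emph{admissible} if
$$B(z,K)\subseteq p^2\z_p\quad\text{and}\quad Q(z)\sim p^2\epsilon.$$
Such a $z$ is not in $pK$, and it remains admissible if we multiply it by a unit or add a vector of $pK$. So admissibility is a property of the point $[z]$ of the projective space $\pr(K/pK)$. Let $n(K)$ be the number of admissible points.
\end{defn}

Equivalently, $z$ is admissible if and only if $z$ splits $K$ and $Q(z)\sim p^2\epsilon$. We identify $N/pN$ with $N_p/pN_p$, and for $z\in N\setminus pN$ we put $M_z=N+\z p^{-1}z$.

\begin{prop}\label{model}
The map $[z]\mapsto M_z$ is an $O(N)$-equivariant bijection from the admissible points of $\pr(N/pN)$ onto $\Gamma$. In particular, $|\Gamma|=n(N_p)$.
\end{prop}
\begin{proof}
The map is equivariant, and it is injective because $[z]=pM_z/pN$. If $z$ is admissible, then $N_p=\z_pz\perp J'$, and $J'\cong J$ by cancellation. So $(M_z)_p=\z_pp^{-1}z\perp J'\cong L_p$, and $M_z\in\Gamma$. Conversely, let $M\in\Gamma$, and write $M_p=\z_pv\perp J'$ with $Q(v)=\epsilon$. Then $N_p=\z_ppv\perp J'$, so the point $[pv]$ is admissible and maps to $M$.
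\end{proof}

\begin{lem}\label{count}
Write $K=K_1\perp K_2\perp K_3$, where $K_1$ is $p$-modular, $K_2$ is $p^2$-modular of rank $i$ and discriminant $p^{2i}\delta$, and $K_3$ has rank $j$ and scale contained in $p^3\z_p$. Any summand may be zero. Then $n(K)=p^j\nu_i/2$, where
$$\nu_0=0,\qquad \nu_1=1+\leg{\epsilon\delta},\qquad \nu_2=p-\leg{-\delta},\qquad \nu_3=p^2+p\leg{-\epsilon\delta}.$$
\end{lem}
\begin{proof}
The vector $z_1+z_2+z_3$ is admissible if and only if $z_1\in pK_1$ and $Q(z_2)\sim p^2\epsilon$. Each admissible point has two representatives in $K/pK$ with $p^{-2}Q(z_2)\equiv\epsilon \pmod p$. Finally, $\nu_i$ is the number of representations of $\epsilon$ by a nondegenerate form of rank $i$ and determinant $\delta$ over $\mathbb F_p$ \cite[Theorems 6.26 and 6.27]{ln}.
\end{proof}

Let $x$ be a root of $N$ of norm $t$, and write $N_p=\z_px\perp J_t$. Up to isometry, $J_t$ depends only on $t$ and $N_p$: lower the rank of the Jordan component of scale $t\z_p$ by one, and divide its discriminant by $t$. We call $x$ \emph{special} to $M_z$ if $[z]=[x]$, and \emph{ordinary} to $M_z$ if $[z]\in\pr(J_t/pJ_t)$.

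\begin{lem}\label{roots}
The roots of $M\in\Gamma$ are the vectors $p^{-1}x$ with $x$ special to $M$, and the vectors $x$ ordinary to $M$. A root of $N$ of norm $t$ is ordinary to exactly $n(J_t)$ lattices in $\Gamma$.
\end{lem}
\begin{proof}
The eigenspaces of $\tau_x$ on $N/pN$ are the reductions of $\z_px$ and $J_t$. So $\tau_x$ fixes $[z]$ if and only if $x$ is special or ordinary to $M_z$. Moreover, $p^{-1}x\in M_z$ if and only if $[x]=[z]$. The count follows from Proposition \ref{model}.
\end{proof}

\section{Isometry groups}\label{isometry}

We have $O(N)=\{\pm1\}\times O^+(N)$. By a \emph{rotation} we mean an element $\rho\neq1$ of $O^+(N)$. Its \emph{axis} is the primitive vector of $N$ that it fixes, taken up to sign. Since $-\tau_x$ is the half-turn about $x$, the roots are the axes of the half-turns.

\begin{lem}\label{groups}
The group $O^+(N)$ has order $1$ or $2$, or is dihedral of order $4$, $6$, $8$ or $12$, or is the rotation group of a cube.
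\end{lem}
\begin{proof}
A rotation $\rho$ has integral trace, so its order is $2$, $3$, $4$ or $6$. Suppose that the order is not $2$, and let $u$ be the axis. Then $\rho$ acts on $F=N\cap u^\perp$ as a root of unity $\zeta$, and $F=\z[\zeta]x$ for some $x$, because $\z[\zeta]$ is a principal ideal domain. Identify $\mathbb RF$ with $\mathbb C$ so that $x=1$. Let $v\in N$ have orthogonal projection $\lambda\in\mathbb C$. Since $(\rho-\rho^{-1})v\in F$, we have $(\zeta-\bar\zeta)\lambda=l+m\zeta$ with $l,m\in\z$. Taking imaginary parts gives $2\operatorname{Re}\lambda=m$, so $\tau_x(v)=v-mx\in N$. Thus there is a half-turn whose axis is perpendicular to $u$.

A finite subgroup of $SO_3(\mathbb R)$ is cyclic, dihedral, tetrahedral, octahedral or icosahedral \cite[Appendix A]{we}. The half-turn just found excludes the tetrahedral group and the cyclic groups of order at least $3$. The restriction on orders then leaves only the groups stated.
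\end{proof}

The $O(N)$-orbits of axes are therefore as follows. For $g=2,4,8$ there are $0,1,3$ mutually perpendicular roots, each an orbit. For $g=12$ there is an orbit of three roots, perpendicular to an axis of order $3$ which is not a root. For $g=16,24$ there is a principal root, of norm $c$ say. Perpendicular to it are $g/4$ equally spaced roots, which fall alternately into two orbits, of norms $a\le b$. For $g=48$ there are three roots of norm $a$ through the faces of the cube, six roots of norm $b$ through its edges, and four diagonals, which are not roots.

Table I has one row for each orbit of axes $u$, and two extra rows marked $p=3$, which will come from Lemma \ref{three}. In the row of $u$, the number $k$ is the order of the stabilizer of $\pm u$ in $O(N)$. The lists $S$ and $T$ give the norms of the roots parallel and perpendicular to $u$, respectively. If $u$ is a root, then $r=Q(u)$. Otherwise $r$ is supplied by the next lemma.

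\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
label of $N$ & $r$ & $k$ & $S$ & $T$ & condition\\
\hline\hline
$\lb 4;a\rb$ & $a$ & $4$ & $a$ & -- & \\
\hline
$\lb 8;a,b,c\rb$ & $a$ & $8$ & $a$ & $b,c$ & \\
 & $b$ & $8$ & $b$ & $a,c$ & \\
 & $c$ & $8$ & $c$ & $a,b$ & \\
\hline
$\lb 12;a,a,a\rb$ & $a$ & $4$ & $a$ & -- & \\
 & $dN/(3a^2)$ & $12$ & -- & $a,a,a$ & $p\ne3$\\
\hline
$\lb 16;a,a,b,b,c\rb$ & $a$ & $8$ & $a$ & $a,c$ & \\
 & $b$ & $8$ & $b$ & $b,c$ & \\
 & $c$ & $16$ & $c$ & $a,a,b,b$ & \\
\hline
$\lb 24;a,a,a,b,b,b,c\rb$ & $a$ & $8$ & $a$ & $b,c$ & \\
\quad$(a\le b)$ & $b$ & $8$ & $b$ & $a,c$ & $p\ne3$\\
 & $c$ & $24$ & $c$ & $a,a,a,b,b,b$ & \\
 & $b$ & $24$ & $b,b,b$ & $a,a,a,c$ & $p=3$\\
 & $b+c$ & $12$ & -- & $a,a,a$ & $p=3$\\
\hline
$\lb 48;a,a,a,b,b,b,b,b,b\rb$ & $a$ & $16$ & $a$ & $a,a,b,b$ & \\
 & $b$ & $8$ & $b$ & $a,b$ & \\
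 & $dN/(3b^2)$ & $12$ & -- & $b,b,b$ & $p\ne3$\\
\hline
\end{tabular}

\medskip
Table I
\end{table}

\begin{lem}\label{split}
Suppose that the axis $u$ is a root, or that $p\ne3$. Then $u$ splits $N_p$ and $Q(u)\sim r$. Hence $u$ is admissible if and only if $r\sim p^2\epsilon$.
\end{lem}
\begin{proof}
We know this for roots. Otherwise $u$ is the axis of a rotation $\rho$ of order $3$. Take a root $x\perp u$, of norm $t$, and put $y=\rho x-\rho^2x$. Then $y$ is perpendicular to $x$ and $u$, $Q(y)=3t$, and $B(y,N_p)\subseteq t\z_p$. So $N_p=\z_px\perp\z_py\perp\z_pu$ and $dN\sim3t^2Q(u)$.
\end{proof}

The label of $N$ determines the letters in Table I, even when some of them are equal. For $g=16$ and $g=48$, the only norm of odd multiplicity is $c$ and $a$, respectively. For $g=24$, the only norm of multiplicity prime to $3$ is $c$. For $g=8$ their order is immaterial. Also, $dN\sim p^{2+\alpha+\beta}\epsilon_1\epsilon_2\epsilon_3$.

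\section{Labels of classes}\label{labels}

\subsection{Preliminary lemmas}
For an admissible $z\in N$, let
$$H_z=\{\sigma\in O(N):\sigma z\equiv z \bmod pN\}.$$
An isometry of $M_z$ multiplies $z$ modulo $pN$ by a scalar. This scalar is $\pm1$, since $Q(z)$ modulo $p^3$ is preserved. Hence $O(M_z)=\{\pm1\}\times H_z$. We call $M_z$ \emph{axial} if $H_z$ contains a rotation.

\begin{lem}\label{lift}
Let $z\in N$ be admissible.
\begin{enumerate}
\item[(a)] If $M_z$ is not axial, then either $O(M_z)=\{\pm1\}$, or $O(M_z)=\{\pm1,\pm\tau_x\}$ with $x$ ordinary to $M_z$.
\item[(b)] If $M_z$ is axial and $p\nmid|H_z|$, then $[z]=[u]$ for exactly one axis $u$. The group $O(M_z)$ is the stabilizer of $\pm u$ in $O(N)$. A root is special or ordinary to $M_z$ exactly when it is parallel or perpendicular to $u$, respectively.
\end{enumerate}
\end{lem}
\begin{proof}
In (a) we have $|H_z|\le2$, so $p\nmid|H_z|$ in both parts. The vector $\sum_{\sigma\in H_z}\sigma z$ is fixed by $H_z$ and is congruent to $|H_z|z$ modulo $pN$. Let $u$ be a primitive vector on its line. Then $[u]=[z]$, and $H_z$ is exactly the stabilizer of $u$ in $O(N)$.

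An improper isometry fixing $u$ is the symmetry in a vector perpendicular to $u$, which gives (a). In (b), $u$ is an axis. If $u'$ is any axis with $[u']=[z]$, then a rotation about $u'$ lies in $H_z$ and so fixes $u$; thus $u'=\pm u$. Finally, $\tau_xu=-u$ if and only if $x$ is parallel to $u$, and $\tau_xu=u$ if and only if $x\perp u$.
\end{proof}

We say that a row of Table I \emph{describes} an orbit in $\pr(N/pN)$ if the following holds. The orbit is admissible if and only if $r\sim p^2\epsilon$, and in that case each of its lattices has an isometry group of order $k$, special roots of norms $S$, and ordinary roots of norms $T$.

Since $g$ divides $48$, Lemma \ref{lift} can fail to apply only if $p=3$ and $[z]$ is fixed by a rotation of order $3$.

\begin{lem}\label{three}
Let $p=3$, and let $\rho$ be a rotation of order $3$.
\begin{enumerate}
\item[(a)] If $g\ne24$, then $\rho$ fixes no admissible point.
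\item[(b)] If $g=24$, then $\rho$ fixes four points of $\pr(N/3N)$. They form three orbits, described by the last three rows for $g=24$. The axes which do not reduce to one of these points form the orbit of the first row.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u$ be the axis of $\rho$, and write $F=N\cap u^\perp=\z[\rho]x$. We have $(1-\rho)F\subseteq(1-\rho)N\subseteq F$ and $[F:(1-\rho)F]=3$, so there are two possibilities.

Suppose that $(1-\rho)N=F$. Then $1-\rho$ has rank $2$ on $N/3N$. As $\rho$ is unipotent there, $[u]$ is its only fixed point. The vector $u$ does not split $N_3$, for otherwise $(1-\rho)N_3=(1-\rho)F_3$. So $u$ is neither admissible nor a root, and in particular $g\ne24$.

Suppose that $(1-\rho)N=(1-\rho)F$. Then $N=\z u\perp F$, so $-\tau_u\rho$ is a rotation of order $6$ and $g=24$. Put $y=\rho x-\rho^2x$. Since $F$ is a hexagonal lattice, the roots of $N$ are the $\rho^ix$ of norm $a$, the $\rho^iy$ of norm $b=3a$, and $u$ of norm $c$. Moreover,
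$$N_3=\z_3x\perp\z_3y\perp\z_3u,\qquad \rho x\equiv x-y,\quad \rho y\equiv y \pmod{3N}.$$
So the fixed points of $\rho$ are $[u]$, $[y]$ and $[y\pm u]$. All three roots $\rho^iy$ reduce to $[y]$, and no $[\rho^ix]$ is fixed. The symmetries generate $O(N)$. Modulo $3$, those in $\rho^ix$, $\rho^iy$ and $u$ send $(y,u)$ to
$$(y,u),\qquad(-y,u),\qquad(y,-u),$$
respectively. Hence the orbits are $\{[u]\}$, $\{[y]\}$ and $\{[y\pm u]\}$, with $k$, $S$, $T$ as tabulated. The admissibility criterion holds for $u$ and $y$ because they are roots. It holds for $y\pm u$ as well: $3\mid a$ gives $9\mid b$, so $b+c\sim9\epsilon$ forces $9\mid c$, and then $B(y\pm u,N)\subseteq9\z$.
\end{proof}

\subsection{Main Theorem}
Let $\mathcal R$ be the set of rows for the label of $N$ in Table I such that $r\sim p^2\epsilon$ and $p$ satisfies the condition, if there is one. It is empty when $g=2$. Write $k_R,S_R,T_R$ for the entries of a row $R$. Let $m(t)$ be the number of roots of $N$ of norm $t$, and let $m_R(t)$ be the multiplicity of $t$ in $T_R$.

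\begin{thm}\label{main}
Let $p$ be an odd prime, $L$ a primitive ternary lattice with $\ord_p(dL)\ge2$, and $N=\Lp(L)$. The label of $N$ and a Jordan decomposition of $L_p$ effectively determine the label of $\Lpinv(N)$. When $\alpha\ge1$, it consists of
\begin{enumerate}
\item[(a)] the label $\lb k_R;\ p^{-2}S_R,\ T_R\rb$, once for each $R\in\mathcal R$;
\item[(b)] for each $t$ with $m(t)>0$, the label $\lb4;t\rb$ repeated $e_t$ times, where
$$\frac{e_t}{4}=\frac{m(t)\,n(J_t)}{g}-\sum_{R\in\mathcal R}\frac{m_R(t)}{k_R};$$
\item[(c)] the label $\lb2\rb$ repeated $h_2$ times, where
$$\frac{h_2}{2}=\frac{n(N_p)}{g}-\sum_{R\in\mathcal R}\frac1{k_R}-\sum_t\frac{e_t}{4}.$$
\end{enumerate}
The values of $n$ are given by Lemma \ref{count}. When $\alpha=0$, one applies these formulae to $(L^*,pN^*)$ and converts the labels by Lemma \ref{dual}.
\end{thm}
\begin{proof}
By Lemma \ref{dual} we may take $\alpha\ge1$. We claim that the axial classes correspond bijectively to the rows in $\mathcal R$, each row describing its class.

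An admissible axis $u$ always gives an axial lattice $M_u$. If $p\nmid g$, Lemma \ref{lift}(b) shows that $u\mapsto M_u$ is an equivariant bijection from the admissible axes onto the axial lattices, and the claim follows from Lemma \ref{split}. If $p=3$ and $g=12$ or $48$, Lemma \ref{three}(a) shows that the same argument applies, and that the axes which are not roots are never admissible. If $p=3$ and $g=24$, Lemma \ref{three}(b) accounts for the points fixed by the unique subgroup of order $3$. By Lemma \ref{lift}(b), the first row accounts for the remaining axial lattices. This proves the claim. By Lemma \ref{roots}, the axial classes have the labels in (a).

By Lemma \ref{lift}(a), every other class has label $\lb2\rb$, or has label $\lb4;t\rb$ with an ordinary root of norm $t$. Let $h_2$ and $e_t$ be the numbers of such classes. Count the pairs $(M,x)$, where $M\in\Gamma$ and $x$ is a root of norm $t$ ordinary to $M$, by Lemma \ref{roots}. Then count the lattices $M$ themselves by Proposition \ref{model}. The class of $M$ has $g/|O(M)|$ members in $\Gamma$, so
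\begin{align*}
m(t)\,n(J_t)&=\frac g4\,e_t+\sum_{R\in\mathcal R}\frac g{k_R}\,m_R(t),\\
n(N_p)&=\frac g2\,h_2+\frac g4\sum_te_t+\sum_{R\in\mathcal R}\frac g{k_R}.
\end{align*}
These are (b) and (c). We saw in Sections \ref{fibre} and \ref{isometry} that every quantity in (a)--(c) is read off from the label of $N$ and from $L_p$.
\end{proof}

\subsection{An example}
Let $p=3$ and $L\cong\langle1\rangle\perp\left(\begin{smallmatrix}54&27\\27&54\end{smallmatrix}\right)$. Then $\epsilon=1$, $g=24$, $(a,b,c)=(54,162,9)$, and $N_3\cong\langle9,54,162\rangle$. The set $\mathcal R$ consists of the rows with $r=c$ and $r=b+c=9\cdot19$. Lemma \ref{count} gives
$$n(N_3)=9,\qquad n(J_{54})=n(J_{162})=3,\qquad n(J_9)=0.$$
So $e_{162}=1$ and $e_{54}=e_9=h_2=0$. Thus $\Gamma$ has three classes, with labels
$$\lb24;1,54,54,54,162,162,162\rb,\qquad\lb12;54,54,54\rb,\qquad\lb4;162\rb.$$

\begin{rmk}
This lattice falls under Case (8) of the appendix to the arXiv version of \cite{co}. The values listed there allow no isometry group of order $24$, although $|O(L)|=24$; the configuration with $\ord_3(c)=2$ is missing. Case (5) there similarly misses $\ord_3(c)=1$, which occurs for $L\cong\langle3\rangle\perp\left(\begin{smallmatrix}2&1\\1&14\end{smallmatrix}\right)$. Theorem \ref{main} covers both, so the statement of \cite[Theorem 7.7]{co} is unaffected.
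\end{rmk}

\section{Class numbers}\label{classnumbers}

Theorem \ref{main} already gives the number $h_k$ of classes in $\Gamma$ whose isometry group has order $k$. To recover the form these numbers take in \cite[Theorem 6.2]{co}, let $w=|\Gamma|$, let $f$ be the number of pairs consisting of a lattice in $\Gamma$ and one of its symmetries, and let $s$ be the number of roots of $N$ special to some lattice in $\Gamma$. Thus
$$w=n(N_p),\qquad s=\sum_{t\sim p^2\epsilon}m(t),\qquad f=s+\sum_tm(t)\,n(J_t).$$
When $\alpha=0$, we compute these numbers from $(L^*,pN^*)$. This agrees with \cite{co}, where a root of $M$ is then called special if $p$ divides its norm, which means that it is special for $M^*$. Let $[w]_j$ be the least nonnegative residue of $w$ modulo $j$, and let $d_0$ be the discriminant of the unimodular component of $L_p$.

\begin{cor}
Let $\alpha\geq0$ and $(p,g)\ne(3,24)$. For $k>8$ we have $h_k=0$, except that $h_g=[w]_3,[w]_2,[w]_3$ for $g=12,16,24$ respectively, and that for $g=48$,
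$$h_{16}=\tfrac12\bigl(1+\leg{d_0}\bigr)\qquad\text{and, if $p\ne3$,}\qquad h_{12}=\tfrac12\bigl(1+\leg{3d_0}\bigr).$$
Furthermore, $h_8=0$ if $8\nmid g$, and
\begin{align*}
h_8&=\frac{8s}g-\frac{h_{16}}2-\frac{h_{24}}3\qquad\text{if } 8\mid g,\\
h_4&=\frac{4f}g-\frac{3h_8}2-h_{12}-\frac{5h_{16}}4-\frac{7h_{24}}6,\\
h_2&=\frac{2(w-f)}g+\frac{h_8}2+\frac{h_{12}}3+\frac{h_{16}}2+\frac{h_{24}}2.
\end{align*}
\end{cor}
\begin{proof}
Suppose first that $\alpha\ge1$. By Table I, $h_{48}=0$. Groups of order $4,8,12,16,24$ contain $1,3,3,5,7$ symmetries, so counting $w$ and $f$ class by class gives the last two formulae. If $8\mid g$, Table I shows that $M$ has one special root when $8$ divides $|O(M)|$, and none otherwise. A root is special to at most one lattice, so $s=g(h_8/8+h_{16}/16+h_{24}/24)$. For $g=12,16,24$, at most one class has $k>8$, and it has a single member in $\Gamma$. The sizes of all other classes are divisible by $3,2,3$ respectively, which gives $h_g$.

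For $g=48$, let $x_1,x_2,x_3$ be the roots through the faces, and let $C$ be their $\z$-span. Then $C\subseteq N\subseteq\frac12C$. If $N\ne C$, then $N$ contains $\frac12(x_1+x_2+x_3)$ or all the $\frac12(x_i+x_j)$. So the scale of $N$ is $a\z$ or $\frac a4\z$. This scale is $p^2\z$, because $L$ is primitive and $N_p\cong\langle a,a,a\rangle$ has the summand $\langle p^2\epsilon\rangle$. Hence $a\sim p^2$, and $dN/(3b^2)\sim3p^2$ if $p\ne3$. Table I now gives $h_{16}$ and $h_{12}$, with $d_0=\epsilon$. We also obtain $\epsilon_1\epsilon_2\epsilon_3\sim1$.

If $\alpha=0$, apply the above to $L^*$. For $g=48$, its unimodular component has discriminant $\epsilon_3\sim\epsilon_1\epsilon_2=d_0$, so the formulae are unchanged.
\end{proof}

\end{document}
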